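\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb}

\font\cyr=wncyr10 scaled \magstep1
\def\Sh{\text{\cyr Sh}}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[On the Brauer--Siegel formula]
{On the Brauer--Siegel formula for constant elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kunyavski\u\i\ and Tsfasman stated a Brauer--Siegel formula for a
constant elliptic curve over function fields of growing genus. We show
that it is false as printed, and that their argument does not prove the
corrected formula either. We give a short proof of the upper bound,
compute the defect in the lower bound, and obtain equality for two
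classes of families. The corrected formula in general is neither proved
nor refuted here.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For number fields of fixed degree, the Brauer--Siegel theorem says that
$\log(hR)\sim\log\sqrt{|d|}$, where $h$, $R$ and $d$ are the class
number, the regulator and the discriminant. Tsfasman and Vl\u adu\c t
\cite{TV} proved a version for curves of growing genus over a finite
field, in which points of small degree contribute a correction term.
They also found the limit distribution of the Frobenius eigenvalues.

For an elliptic curve, the role of $hR$ is played by $\Sh\cdot\Delta$,
the order of the Shafarevich--Tate group times the regulator. Let $E_0$
be an elliptic curve over $\F_q$, viewed over the function fields of
curves $X_i/\F_q$ of genus $g_i\to\infty$. The main theorem of
Kunyavski\u\i\ and Tsfasman \cite[Th.~2.1]{KT} asserts that
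\begin{equation}\label{eq:KT}
\lim_{i\to\infty}\frac1{g_i}\log_q(\Sh\cdot\Delta)
=1-\sum_{m=1}^\infty\beta_m\log_q\frac{|E_0(\F_{q^m})|}{q^m}
\end{equation}
for certain invariants $\beta_m$ of the family.

The aim of this note was a simpler proof of that theorem at full
strength. \emph{We do not give such a proof}, for two reasons.

The first is that \cite{KT} defines $\beta_m$ by counting
$\F_{q^m}$-points, and with this definition the theorem is false
(Theorem~\ref{th:false}). This is only a slip: the proof in \cite{KT}
counts closed points of degree $m$, which is surely what is meant. From
now on \eqref{eq:KT} has this corrected meaning.

The second reason is serious. The corrected formula is equivalent to a
Diophantine statement: the Frobenius eigenvalues of $X_i$ do not come
too close to those of $E_0$ without being equal to them
(Theorem~\ref{th:main}). This is not proved in \cite{KT}, and it does
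not follow from the properties of zeta functions used there
(Theorem~\ref{th:formal}). To our knowledge it is open, and there is
reason to doubt it (Remark~\ref{rem:doubt}).

We do prove the inequality ``$\le$'' in \eqref{eq:KT} for all families,
with an exact expression for the defect. The proof consists in
truncating a logarithm. It needs no Euler product, no auxiliary function
of the genus, and no distinction between zero and positive rank. We then
prove \eqref{eq:KT}, and its analogue for abelian varieties, for two
classes of families (Theorem~\ref{th:equal}).

The closest earlier work is Zykin's \cite{Zy}. The upper bound is due to
him, for a wider class of $L$-functions, and we recall that he also
pointed out the unjustified passage to the limit in \cite{KT}.
Truncation of the logarithm is a standard device of potential theory.
The first case of Theorem~\ref{th:equal} uses linear forms in logarithms
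in the manner of Baker, Ih and Rumely \cite{BIR}. The second uses the
$p$-adic method of Hindry--Pacheco, Griffon and Ulmer (see \cite{HP} and
\cite{Ul}, whose \S12 treats twists of constant curves). The polynomials
in Theorem~\ref{th:formal} are a variant of Autissier's counterexample
to logarithmic equidistribution \cite{Au}.

\section{Main theorem}\label{sec:main}

Curves are smooth, projective and geometrically irreducible over a fixed
field $\F_q$ of characteristic $p$. Write $N_m(V)=|V(\F_{q^m})|$, and let
$B_m(V)$ be the number of closed points of degree $m$ on $V$. Throughout
this section $\{X_i\}$ is an \emph{asymptotically exact} family of
curves: $g_i\to\infty$, and the limits
$$
\beta_m=\lim_{i\to\infty}\frac{B_m(X_i)}{g_i},\qquad
\nu_m=\lim_{i\to\infty}\frac{N_m(X_i)}{g_i}=\sum_{e\mid m}e\beta_e
$$
exist for all $m$. The numbers called $\beta_m$ in the statement of
\cite[Th.~2.1]{KT} are our $\nu_m$.

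Let $\sqrt q\,\gamma_j$ ($1\le j\le 2g_i$) be the Frobenius eigenvalues
of $X_i$. By Weil's theorem, $|\gamma_j|=1$, the multiset $\{\gamma_j\}$
is stable under complex conjugation, and
\begin{equation}\label{eq:weil}
N_m(X_i)=q^m+1-q^{m/2}\sum_j\gamma_j^m .
\end{equation}
Let $A_0/\F_q$ be an abelian variety of dimension $d\ge1$ with Frobenius
eigenvalues $\sqrt q\,\alpha_k$ ($1\le k\le 2d$). Milne
\cite[Th.~3]{Mi} proved that the Shafarevich--Tate group of $A_0$ over
$\F_q(X_i)$ is finite, and that its order $\Sh$ and the regulator
$\Delta$ satisfy
\begin{equation}\label{eq:milne}
\Sh\cdot\Delta=q^{dg_i}\prod_{(k,j):\ \alpha_k\ne\gamma_j}
\Bigl(1-\frac{\alpha_k}{\gamma_j}\Bigr).
\end{equation}
Put
$$
\Lambda(A_0)=1-\frac1d\sum_{m=1}^\infty\beta_m
\log_q\frac{N_m(A_0)}{q^{md}},
$$
so that $\Lambda(E_0)$ is the right-hand side of \eqref{eq:KT}. Finally,
for $|\alpha|=1$ and $0<\ve<1$, put
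$$
D_i(\alpha,\ve)=\frac1{g_i}\sum_{0<|\alpha-\gamma_j|<\ve}
\log_q\frac{\ve}{|\alpha-\gamma_j|},\qquad
\delta(\alpha)=\lim_{\ve\to0}\,\limsup_{i\to\infty}D_i(\alpha,\ve).
$$
The limit exists in $[0,\infty]$, since $D_i$ is nonnegative and
nondecreasing in $\ve$.

\begin{thm}\label{th:main}
Let $E_0/\F_q$ be an elliptic curve with Frobenius eigenvalues
$\sqrt q\,\alpha$ and $\sqrt q\,\overline\alpha$. Then the series
defining $\Lambda(E_0)$ converges absolutely, and
\begin{align*}
\limsup_{i\to\infty}\frac1{g_i}\log_q(\Sh\cdot\Delta)&\le\Lambda(E_0),\\
\liminf_{i\to\infty}\frac1{g_i}\log_q(\Sh\cdot\Delta)
&=\Lambda(E_0)-2\delta(\alpha).
\end{align*}
In particular, \eqref{eq:KT} holds if and only if $\delta(\alpha)=0$.
\end{thm}

\begin{proof}
We first recover the limit distribution of \cite{TV}. Let $\mu_i$ be the
measure on the unit circle giving mass $1/g_i$ to each $\gamma_j$. Its
total mass is $2$. By \eqref{eq:weil}, for $m\ge1$ we have
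$\int\gamma^{\pm m}\,d\mu_i\to-c_m$, where $c_m=\nu_mq^{-m/2}\ge0$. Hence
$\mu_i$ converges weakly to a positive measure $\mu$ with these Fourier
coefficients. Integrating the positive Poisson kernel
$\sum_{m\in\mathbb Z}\rho^{|m|}\gamma^m$ against $\mu$ gives
$2-2\sum c_m\rho^m\ge0$ for $0<\rho<1$. Thus $\sum c_m\le1$, and with
$\theta=\arg\gamma$,
\begin{equation}\label{eq:density}
d\mu=\frac1\pi\Bigl(1-\sum_{m\ge1}c_m\cos m\theta\Bigr)d\theta
\le\frac2\pi\,d\theta .
\end{equation}

Next we compute $U(\alpha)=\int\log_q|\alpha-\gamma|\,d\mu$. The
integrable function $\ln|\alpha-\gamma|$ has the Fourier series
$-\sum_{m\ge1}\Re(\alpha^m\gamma^{-m})/m$, and the series in
\eqref{eq:density} converges uniformly. Integrating termwise and
substituting $\nu_m=\sum_{e\mid m}e\beta_e$, we get
\begin{equation}\label{eq:U}
U(\alpha)=\frac1{\ln q}\sum_{m\ge1}\frac{c_m}{m}\Re(\alpha^m)
=-\sum_{e\ge1}\beta_e\log_q\bigl|1-\alpha^eq^{-e/2}\bigr|.
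\end{equation}
The double series involved converges absolutely because $\sum c_m\le1$.
As $N_e(E_0)/q^e=|1-\alpha^eq^{-e/2}|^2$, this says that
$\Lambda(E_0)=1+2U(\alpha)$.

Now put
$$
S_i(\alpha)=\frac1{g_i}\sum_{\gamma_j\ne\alpha}\log_q|\alpha-\gamma_j|,
\qquad f_\ve(\gamma)=\log_q\max(|\alpha-\gamma|,\ve).
$$
Comparing term by term, we see that
$$
S_i(\alpha)+D_i(\alpha,\ve)
=\int f_\ve\,d\mu_i-\mu_i(\{\alpha\})\log_q\ve .
$$
The right-hand side tends to $\int f_\ve\,d\mu$, since $f_\ve$ is
continuous and $\mu$ has no atoms. A chord subtending an angle
$t\in[0,\pi]$ has length at least $2t/\pi$, so \eqref{eq:density} gives
$$
0\le\int f_\ve\,d\mu-U(\alpha)
\le\frac4\pi\int_0^{\pi\ve/2}\log_q\frac{\pi\ve}{2t}\,dt
=\frac{2\ve}{\ln q}\le3\ve .
$$
Therefore
\begin{equation}\label{eq:key}
U(\alpha)\le\lim_{i\to\infty}\bigl(S_i(\alpha)+D_i(\alpha,\ve)\bigr)
\le U(\alpha)+3\ve .
\end{equation}
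Letting $\ve\to0$, we obtain $\limsup S_i(\alpha)\le U(\alpha)$ and
$\liminf S_i(\alpha)=U(\alpha)-\delta(\alpha)$. Finally,
$S_i(\overline\alpha)=S_i(\alpha)$, so \eqref{eq:milne} reads
$g_i^{-1}\log_q(\Sh\cdot\Delta)=1+2S_i(\alpha)$.
\end{proof}

The same argument applies in the setting of \cite[Th.~2.2]{KT}.

\begin{thm}\label{th:ab}
For an abelian variety $A_0/\F_q$ of dimension $d$,
$$
\limsup_{i\to\infty}\frac1{dg_i}\log_q(\Sh\cdot\Delta)\le\Lambda(A_0).
$$
The sequence on the left converges to $\Lambda(A_0)$ if and only if
$\delta(\alpha_k)=0$ for every $k$.
\end{thm}

\begin{proof}
Formulas \eqref{eq:U} and \eqref{eq:key} hold for any $\alpha$ on the
unit circle. From $N_e(A_0)/q^{ed}=\prod_k|1-\alpha_k^eq^{-e/2}|$ and
\eqref{eq:milne} we get
$$
\frac1{dg_i}\log_q(\Sh\cdot\Delta)-\Lambda(A_0)
=\frac1d\sum_{k=1}^{2d}\bigl(S_i(\alpha_k)-U(\alpha_k)\bigr).
$$
The $k$th summand has upper limit at most $0$ and lower limit
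$-\delta(\alpha_k)$. Both assertions follow.
\end{proof}

The upper bound already refutes the statement as printed in \cite{KT}.

\begin{thm}\label{th:false}
Formula \eqref{eq:KT} with $\nu_m$ in place of $\beta_m$ fails for some
elliptic curve and some asymptotically exact family over $\F_4$.
\end{thm}

\begin{proof}
Let $w\in\F_4\setminus\F_2$, and let $E_0$ be the curve $y^2+y=x^3+w$.
For $x,y\in\F_4$, both $y^2+y$ and $x^3$ lie in $\F_2$, so $N_1(E_0)=1$.
Hence both Frobenius eigenvalues equal $2$, and
$N_m(E_0)/4^m=(1-2^{-m})^2<1$ for all $m$.

By \cite{GS}, there are curves $X_i/\F_4$ with $g_i\to\infty$ and
$N_1(X_i)/g_i\to1$. Each sequence $N_m(X_i)/g_i$ is bounded by
\eqref{eq:weil}, so we may pass to an asymptotically exact subfamily.
Then $\nu_m\ge\beta_m$ for all $m$, and $\nu_2-\beta_2\ge\beta_1=1$.
Consequently
$$
1-\sum_{m\ge1}\nu_m\log_4\frac{N_m(E_0)}{4^m}
\ge\Lambda(E_0)+\log_4\frac{16}9>\Lambda(E_0).
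$$
By Theorem~\ref{th:main}, the left-hand side is not the limit of
$g_i^{-1}\log_4(\Sh\cdot\Delta)$.
\end{proof}

In the following two situations, arithmetic supplies the missing lower
bound. Fix a valuation $v$ of $\overline\Q$ above $p$ with $v(q)=1$, and
put $\sigma_i=g_i^{-1}\sum_j|v(\gamma_j)|$. This number is $0$ for a
supersingular curve and $1$ for an ordinary one.

\begin{thm}\label{th:equal}
Assume one of the following conditions.
\begin{enumerate}
\item[(a)] The numbers $\gamma_j$, for all the curves $X_i$ together,
lie in finitely many cosets of the group of roots of unity.
\item[(b)] $A_0$ is supersingular, all $\beta_m$ vanish, and
$\sigma_i\to0$.
\end{enumerate}
Then
$$
\lim_{i\to\infty}\frac1{dg_i}\log_q(\Sh\cdot\Delta)=\Lambda(A_0).
$$
\end{thm}

Condition (a) places no restriction on $A_0$. It holds for every family
of supersingular curves, since their $\gamma_j$ are roots of unity.

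\begin{proof}
(a) Fix $\alpha=\alpha_k$. By Theorem~\ref{th:ab}, it suffices to show
that $\delta(\alpha)=0$. Choose representatives $\lambda$ of the cosets
among the $\gamma_j$, and let $F$ be the number field generated by them
and $\sqrt q$. For each $i$, the multiset $\{\gamma_j\}$ is a union of
Galois orbits over $F$. An orbit $O$ consists of numbers $\lambda\zeta$,
where $\lambda$ is fixed and the $\zeta$ are roots of unity of one exact
order $N$. Moreover, $|O|\ge\varphi(N)/[F:\Q]$.

Put $\xi=\alpha/\lambda$, and let $n(t)$ be the number of primitive
$N$th roots of unity $\zeta$ with $0<|\xi-\zeta|\le t$. The contribution
of $O$ to $g_iD_i(\alpha,\ve)\ln q$ is at most
$$
I=\int_0^\ve n(t)\,\frac{dt}t .
$$

We bound $n(t)$ in two ways. An arc occupying a fraction $x$ of the
circle contains $xe$ of the $e$th roots of unity, with an error of at
most $1$. The arc $|\xi-z|\le t$ has $x\le t$, so M\"obius inversion
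gives
$$
n(t)\le t\varphi(N)+\tau(N),
$$
where $\tau(N)$ is the number of divisors of $N$.

On the other hand, Baker's theorem \cite[Th.~3.1]{Ba}, applied to
$\log\xi$ and $\log(-1)$, gives a constant $c=c(\xi)$ such that
$|\xi^N-1|\ge(2N)^{-c}$ whenever $\xi^N\ne1$. We have
$|\xi^N-1|\le N|\xi-\zeta|$. If instead $\xi^N=1$ and $\xi\ne\zeta$, then
$|\xi-\zeta|\ge4/N$. Only finitely many $\xi$ occur, so there is a single
constant $C>0$ such that $n(t)=0$ for $t<(2N)^{-C}$.

It follows that $I=0$ unless $2N>\ve^{-1/C}$, and that in any case
$I\le\ve\varphi(N)+C\tau(N)\ln(2N)$. Hence $I\le\eta(\ve)\varphi(N)$,
where
$$
\eta(\ve)=\ve+C\sup_{2M>\ve^{-1/C}}\frac{\tau(M)\ln(2M)}{\varphi(M)} .
$$
Since $\tau(M)=M^{o(1)}$ and $\varphi(M)=M^{1-o(1)}$, we have
$\eta(\ve)\to0$ as $\ve\to0$. Summing over the orbits gives
$D_i(\alpha,\ve)\ln q\le2[F:\Q]\,\eta(\ve)$ for all $i$. Thus
$\delta(\alpha)=0$.

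(b) The product $\Pi$ in \eqref{eq:milne} is positive. It is rational,
because the Galois group permutes its factors. It is integral at every
prime other than $p$, because Frobenius eigenvalues are algebraic
integers dividing $q$. As $v(\alpha_k)=0$ and the multiset
$\{\gamma_j\}$ is stable under inversion,
$$
v(\Pi)\ge2d\sum_j\min\bigl(0,-v(\gamma_j)\bigr)=-dg_i\sigma_i .
$$
Hence $\Pi\ge q^{-dg_i\sigma_i}$, that is,
$(dg_i)^{-1}\log_q(\Sh\cdot\Delta)\ge1-\sigma_i$. Since $\Lambda(A_0)=1$,
Theorem~\ref{th:ab} gives the matching upper bound.
\end{proof}

\section{Generalizations}\label{sec:gen}

By \eqref{eq:milne}, formula \eqref{eq:KT} depends on the curves $X_i$
only through their zeta functions. It therefore makes sense for any
rational functions with the same formal properties: integrality, the
functional equation, the Riemann hypothesis, and an Euler product with
nonnegative exponents. The argument of \cite{KT} uses nothing else about
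these zeta functions. In this generality the formula is false, even in
rank zero.

\begin{thm}\label{th:formal}
Let $E_0/\F_4$ be the curve from the proof of Theorem~\ref{th:false}, so
that $\alpha_1=\alpha_2=1$. Put $g=n+1$ and
$$
P_n(t)=(1-2t)^2(1+4^nt^{2n})+t^{n+1}\in\mathbb Z[t].
$$
For all large $n$ the following assertions hold.
\begin{enumerate}
\item[(i)] $P_n(t)=\prod_{j=1}^{2g}(1-2\gamma_jt)$, where the $\gamma_j$
form $g$ pairs of conjugate nonreal numbers of absolute value $1$.
\item[(ii)] There are integers $B_m\ge0$, with $B_m=B_m(E_0)$ for
$m\le n$, such that
$$
\frac{P_n(t)}{(1-t)(1-4t)}=\prod_{m\ge1}(1-t^m)^{-B_m}.
$$
\item[(iii)] The right-hand side of \eqref{eq:milne}, formed with these
$\gamma_j$, equals $1$.
\end{enumerate}
Thus all $\beta_m$ vanish for this sequence, and \eqref{eq:KT} would
read $0=1$.
\end{thm}

\begin{proof}
(i) For $|z|=1$ and $\theta=\arg z$, we have
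$$
z^{-n-1}P_n(z/2)=2^{-n-1}-8\sin^2(\theta/2)\cos n\theta .
$$
Evaluate this real function at the $n+2$ points
$$
\theta=0,\ \frac{\pi}{3n},\ \frac\pi n,\ \frac{2\pi}n,\ \dots,\ \pi .
$$
At the first point it is positive. At the others the second term has
absolute value at least $4/(9n^2)$, and so determines the sign for large
$n$. The signs are therefore $+,-,+,-,\dots$. This gives $n+1$ zeros with
$0<\theta<\pi$. Together with their conjugates, they account for all
$2n+2$ roots of $P_n$.

(ii) Every series in $1+t\mathbb Z[[t]]$ has a unique product expansion
of this form with $B_m\in\mathbb Z$. Modulo $t^{n+1}$, our series agrees
with the zeta function of $E_0$, which settles the case $m\le n$. For
$m>n$, logarithmic differentiation gives
$$
\sum_{e\mid r}eB_e=4^r+1-2^r\sum_j\gamma_j^r\qquad(r\ge1).
$$
Since $g\le m$, M\"obius inversion yields $mB_m=4^m+O(m2^m)$ with an
absolute implied constant. This is positive once $n$ is large.

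(iii) No $\gamma_j$ equals $1$, so the expression in question is
$4^gP_n(1/2)^2=4^{n+1}\cdot4^{-n-1}=1$.
\end{proof}

\begin{remark}
We do not claim that the $P_n$ come from curves, so
Theorem~\ref{th:formal} does not refute \eqref{eq:KT}. It does locate
the gap in \cite{KT}. In rank zero, the limit in $g$ is taken there
factor by factor in the Euler product at $|t|=q^{-1/2}$, outside its
disc of convergence $|t|<q^{-1}$. For the $P_n$ this step gives the
wrong answer. In positive rank, the evaluation point is moved by a small
amount depending on $g$, and the effect on the factors with $\gamma_j$
close to $\alpha$ is not estimated.
\end{remark}

\begin{remark}\label{rem:doubt}
A hyperelliptic curve $X$ has $N_m(X)\le2(q^m+1)$, so all $\beta_m$
vanish in any family of such curves. Let $P_X$ be the numerator of the
zeta function of $X$. By \eqref{eq:milne}, formula \eqref{eq:KT} would
force $|P_X(\alpha/\sqrt q)|^2$ to be either $0$ or $q^{o(g)}$, uniformly
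in $X$. These numbers are the central $L$-values of the quadratic twists
of $E_0$ over $\F_q(T)$. For quadratic twists of a fixed elliptic curve,
Hindry and Pacheco conjecture on the contrary that the Brauer--Siegel
ratio has lower limit $0$ (see \cite{HP} and the introduction to
\cite{Ul}). This is evidence against \eqref{eq:KT}, but not a disproof.
\end{remark}

By Theorem~\ref{th:main}, what remains of the problem is exactly the
following.

\begin{quest}
Are there an asymptotically exact family of curves over $\F_q$ and an
elliptic curve $E_0/\F_q$ for which $\delta(\alpha)>0$?
\end{quest}

\end{document}
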